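\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oA}{\overline{\mathcal{A}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[An elementary proof of the valuation theorem]{An elementary proof of the valuation theorem for Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

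\begin{abstract}
Rangachev proved that the integral closure of a Noetherian domain in a finitely generated extension domain is cut out by a unique finite family of discrete valuation rings. We give a short proof in which the family is produced by a descending chain condition. It uses no completions, and neither the Mori--Nagata theorem nor the Krull--Akizuki theorem. It also removes the equidimensionality hypothesis from the assertion that the valuations are divisorial.
\end{abstract}
\subjclass[2020]{13A18, 13B22, 13E10, 13F05}
\keywords{Integral closure, discrete valuation rings, Artinian modules, Mori--Nagata theorem}
\maketitle

\section{Introduction}

Fix an extension $\cA\subset\cB$ of integral domains. Write $\oA$ for the ring of elements of $\cB$ that are integral over $\cA$, and set $K:=\Frac(\oA)$. By a \emph{DVR of $K$} we mean a rank one discrete valuation ring with fraction field $K$. Following \cite{Ran23}, an equality
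\begin{equation}\label{decomposition}
\oA=\cV_1\cap\cdots\cap\cV_r\cap\cB
\end{equation}
with valuation rings $\cV_i$ of $K$ is called a \emph{valuation decomposition}, and it is \emph{minimal} if no $\cV_i$ can be left out. A valuation ring $\cV$ of $K$ is \emph{divisorial} with respect to a Noetherian subring $R\subset\cV$ with fraction field $K$ if its residue field has transcendence degree $\hgt(\fp)-1$ over $\kappa(\fp)$, where $\fp$ is the center of $\cV$ in $R$ \cite[Def.\ 9.3.1]{SH}. Our purpose is to give an elementary proof of the following theorem.

\begin{theorem}\label{main}
If $\cA$ is Noetherian and $\cB$ is finitely generated as an $\cA$-algebra, then at least one of these alternatives occurs:
\begin{enumerate}
\item[\rm(i)] $\oA=\cB$;
\item[\rm(ii)] $\Ass_{\oA}(\cB/\oA)=\{(0)\}$;
\item[\rm(iii)] $\oA$ has a minimal decomposition \eqref{decomposition} by DVRs of $K$, and only one up to order. The $\cV_i$ are the localizations of $\oA$ at the nonzero primes in $\Ass_{\oA}(\cB/\oA)$. They are all divisorial with respect to a subring $\cA'\subset\oA$ that is module-finite over $\cA$, hence Noetherian.
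\end{enumerate}
\end{theorem}

This is Rangachev's generalization \cite[Thm.\ 1.1]{Ran23} of the valuation theorem of Rees \cite{Rees}, except that the divisorial property is asserted there only when $\cA$ is locally formally equidimensional. Rangachev's proof (we refer to the arXiv version) studies the associated primes of $\cB/\oA$ over the possibly non-Noetherian ring $\oA$. It draws on the Mori--Nagata theorem, on the finiteness of integral closure over complete local rings, and on all three parts of the main theorem of \cite{Ran19}.

We find the valuations first and identify their centers afterwards. There are three steps. First, $\cB\cap K\subset R_f$ for a finite extension $R$ of $\cA$ and a single element $f\in R$. Second, finitely many DVRs detect which elements of $R_f$ are integral over $R$. This is the main point. To each of the finitely many primes in $\Ass_R(R_f/R)$ we attach an Artinian module, and we intersect it with DVRs until it stops shrinking. Third, a computation with values shows that a DVR which cannot be left out of \eqref{decomposition} is a localization of $\oA$. This gives both uniqueness and the divisorial property.

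The last two steps also prove, in a few more lines, the part of the Mori--Nagata theorem \cite{Nagata} that is used in \cite{Ran23}.

\begin{corollary}[Mori--Nagata]\label{MN}
The integral closure of a Noetherian domain in a finite extension of its fraction field is a Krull domain.
\end{corollary}

Several ingredients come from earlier work. The ring $R$ is chosen as in \cite[Prp.\ 2.1]{Ran23}, and the first step is a weak form of the generic freeness lemma of Hochster and Roberts \cite[Lem.\ 8.1]{HR}; compare \cite[Prp.\ 2.1]{Ran19}. Our Artinian module is a first local cohomology module, so Lem.\ \ref{artinian} is well known. We include a direct proof, which is the usual one for Melkersson's criterion \cite[Thm.\ 1.3]{Melkersson}. Lem.\ \ref{test} is classical and is normally deduced from the Krull--Akizuki theorem. That an irredundant DVR is a localization is familiar from the theory of Krull domains and from Heinzer and Ohm \cite{HO}. Finite extensions in which a center has height one are constructed, using completion, in the proof of \cite[Thm.\ 1.1 (ii)]{Ran19}.

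Closest to the second step are the completion-free proofs of the Mori--Nagata theorem; see Querr\'e \cite{Querre} and the account of Katz \cite{Katz}, which rests on Matijevic's theorem on the global transform \cite{Matijevic}. From that approach we take the transform $T(S)$ below and the role of the associated primes of a principal ideal. What we have not found elsewhere is the argument of Prp.\ \ref{finite}, which selects the valuations directly by a minimal intersection.

\section{Proofs}

Apart from the Hilbert basis theorem and lying over, we quote four facts, all found in \cite[Thms.\ 5.2, 6.5, 10.2, 13.5]{Matsumura}.
\begin{itemize}
\item A field finitely generated as an algebra over a subfield is finite over it (Zariski's lemma).
\item A finitely generated module over a Noetherian ring has finitely many associated primes, and they include the minimal primes of its annihilator.
\item A local subring of a field is dominated by a valuation ring of that field.
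\item In a Noetherian domain, a prime minimal over a nonzero principal ideal has height one (Krull's principal ideal theorem).
\end{itemize}

We begin by finding a common denominator.

\begin{proposition}\label{denominator}
Under the hypotheses of Thm.\ \ref{main}, there are a ring $\cA\subset R\subset\oA$, module-finite over $\cA$ with $\Frac(R)=K$, and a nonzero $f\in R$ such that $\cB\cap K\subset R_f$.
\end{proposition}

\begin{proof}
Set $F:=\Frac(\cA)$. The domain $F\oA$ is integral over $F$, so it equals $K$. The field $K$ embeds in the quotient of $F\cB$ by a maximal ideal, so $[K:F]<\infty$ by Zariski's lemma. Let $R$ be generated over $\cA$ by finitely many elements of $\oA$ that span $K$ over $F$.

Fix finitely many generators of the algebra $\cB$, and let $\cB_n$ be the $R$-span of the monomials of degree at most $n$ in them. Thus $\cB_0=R$. The graded ring $R\oplus\bigoplus_{n\ge1}\cB_n/\cB_{n-1}$ is finitely generated over $R$, hence Noetherian. Its $R$-torsion is an ideal, so it is finitely generated and is killed by one nonzero $f\in R$. If $b\in\cB_n\cap K$ with $n\geq 1$, then the class of $b$ in $\cB_n/\cB_{n-1}$ is torsion, because $K=\Frac(R)$. Hence $fb\in\cB_{n-1}\cap K$. Repeating this gives $f^nb\in R$.
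\end{proof}

The second step needs two lemmas. For a Noetherian local domain $(S,\fm)$ that is not a field, set
$$T(S):=\{x\in\Frac(S)\colon \fm^nx\subset S\text{ for some }n\}.$$

\begin{lemma}\label{artinian}
The $S$-module $T(S)/S$ is Artinian.
\end{lemma}

\begin{proof}
Fix a nonzero $g\in\fm$, and let $E$ be the submodule of $T(S)/S$ killed by $g$. It lies in $g^{-1}S/S$, so it is finitely generated. It is therefore killed by a power of $\fm$ and has finite length. For a submodule $N\subset T(S)/S$ and $n\ge0$, set $N(n):=g^nN\cap E$.

If $N'\subset N$ and $N'(n)=N(n)$ for all $n$, then $N'=N$. Indeed, let $x\in N$ be killed by $g^{n+1}$. Then $g^nx\in N(n)$, so $g^nx=g^nx'$ with $x'\in N'$. As $x-x'$ is killed by $g^n$, induction on $n$ gives $x\in N'$.

Now let $N_1\supset N_2\supset\cdots$ be a chain of submodules. The modules $N_j(n)$ decrease in both $j$ and $n$. If $N_{j_0}(n_0)$ has the least length among them, then $N_j(n)=N_{j_0}(n_0)$ for all $j\ge j_0$ and $n\ge n_0$. For each of the finitely many $n<n_0$, the sequence $N_j(n)$ is also eventually constant in $j$. So the chain stabilizes.
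\end{proof}

\begin{lemma}\label{test}
Let $R$ be a Noetherian domain with fraction field $K$. If $b\in K$ is not integral over $R$, then some DVR of $K$ contains $R$ but not $b$.
\end{lemma}

\begin{proof}
The element $t:=1/b$ is not a unit of $R[t]$, since $b\in R[1/b]$ would give an equation of integral dependence. Let $S$ be the localization of $R[t]$ at a minimal prime of $tR[t]$, and let $\cV$ be a valuation ring of $K$ dominating $S$. Then $b\notin\cV$. By the principal ideal theorem $\dim S=1$, so $T(S)=K$. An ascending chain of nonzero ideals $x_j\cV$ of $\cV$ gives a descending chain of $S$-modules $x_j^{-1}\cV$ containing $S$, which stabilizes by Lem.\ \ref{artinian}. A valuation ring, other than a field, with the ascending chain condition on principal ideals is a DVR.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{finite}
Let $R$ be a Noetherian domain with fraction field $K$, and let $f\in R$ be nonzero. There is a finite set $\Sigma$ of DVRs of $K$ containing $R$ with the following property: if $b\in K$ is integral over $R_f$ and lies in every member of $\Sigma$, then $b$ is integral over $R$.
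\end{proposition}

\begin{proof}
Set $P:=\Ass_R(R_f/R)$. Every prime in $P$ contains $f$, so it is associated to $f^{-1}R/R$. Thus $P$ is a finite set of nonzero primes. For $\fp\in P$, consider the intersections of $T(R_\fp)$ with finitely many DVRs of $K$ containing $R_\fp$. By Lem.\ \ref{artinian} there is a minimal such intersection $N_\fp$. One more DVR cannot make it smaller, so
\begin{equation}\label{every}
N_\fp\subset\cV\quad\text{for every DVR $\cV$ of $K$ containing $R_\fp$.}
\end{equation}
Let $\Sigma$ consist of the finitely many DVRs used to form the modules $N_\fp$.

Let $b$ be as in the statement. If $b$ is integral over a localization $S$ of $R$, then $S[b]$ is a finitely generated $S$-submodule of $K$, so it has a common denominator in $R$. Hence there is a nonzero $c\in R$ such that $M:=cR[b]$ lies in $R_f$, and
\begin{equation}\label{bounded}
M\subset R_\fp\quad\text{for every $\fp\in P$ such that $b$ is integral over $R_\fp$.}
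\end{equation}
It suffices to show that $M\subset R$, for then $R[b]\subset c^{-1}R$ is a finitely generated $R$-module.

Suppose not, and choose a prime $\fp$ minimal subject to $M\not\subset R_\fp$. For $x\in M$, the ideal $(R:_Rx)$ lies in no prime strictly contained in $\fp$. This has two consequences. First, $M\subset T(R_\fp)$. Second, if $x\in M\setminus R_\fp$, then $\fp$ is a minimal prime of $(R:_Rx)$, and so $\fp\in P$ because $R/(R:_Rx)$ embeds in $R_f/R$.

Every member of $\Sigma$ contains $R$ and $b$, and hence $M$. Therefore $M\subset N_\fp$. If $v$ is the valuation of any DVR of $K$ containing $R_\fp$, then \eqref{every} gives $v(c)+nv(b)\ge0$ for all $n\geq 0$, so $v(b)\ge0$. By Lem.\ \ref{test}, $b$ is integral over $R_\fp$. Now \eqref{bounded} contradicts the choice of $\fp$.
\end{proof}

The third step needs no Noetherian hypothesis.

\begin{proposition}\label{centers}
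Let $\cD\subset\cB$ be domains, and set $K:=\Frac(\cD)$ and $\cC:=\cB\cap K$. Suppose $\cD=\cC\cap\cV_1\cap\cdots\cap\cV_r$, where the $\cV_i$ are DVRs of $K$, none of which can be left out. Let $\fq_i$ be the center of $\cV_i$ in $\cD$. Then:
\begin{enumerate}
\item[\rm(a)] $\cV_i=\cD_{\fq_i}$;
\item[\rm(b)] the $\fq_i$ are exactly the nonzero primes in $\Ass_{\cD}(\cB/\cD)$;
\item[\rm(c)] there are $s_i\in\cD\setminus\fq_i$ and $0\neq t_i\in\fq_i$ with $s_i\fq_i\subset t_i\cD$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v_i\colon K^\times\to\mathbb{Z}$ be the normalized valuation of $\cV_i$, and set $\cC_i:=\cC\cap\bigcap_{j\ne i}\cV_j$. Then $\cD=\cC_i\cap\cV_i$. Because $\Frac(\cD)=K$, the monoid $v_i(\cC_i\setminus\{0\})$ contains a positive integer and generates the group $\mathbb{Z}$. Because $\cC_i\ne\cD$, it contains a negative integer. A submonoid of $\mathbb{Z}$ with elements of both signs is a group, so $v_i$ takes every integer value on $\cC_i$.

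Given $y/z\in\cV_i$ with $y,z\in\cD$, choose $u\in\cC_i$ with $v_i(u)=-v_i(z)$. Then $uy\in\cD$ and $uz\in\cD\setminus\fq_i$, so $y/z\in\cD_{\fq_i}$. This proves (a).

Choose $b_i,t_i\in\cC_i$ with $v_i(b_i)=-1$ and $v_i(t_i)=1$. Then $(\cD:_\cD b_i)=\fq_i$, so $\fq_i$ is a nonzero associated prime of $\cB/\cD$, and (c) holds with $s_i:=t_ib_i$.

Conversely, let $\fq=(\cD:_\cD b)$ be a nonzero prime with $b\in\cB$. Then $b\in\cC$, so $\fq=\bigcap_i(\cV_i:_\cD b)$. Being prime, $\fq$ equals one of these ideals. A proper ideal of the form $(\cV_i:_\cD b)$ has radical $\fq_i$, so $\fq=\fq_i$. This proves (b).
\end{proof}

\vspace{.1cm}
\begin{center}
{\it Proof of Theorem \ref{main}}
\end{center}
\vspace{.2cm}

Set $\cC:=\cB\cap K$. If $\cC=\oA$, then $\cB/\oA$ is a torsion-free $\oA$-module, so (i) or (ii) holds. Assume $\cC\ne\oA$.

Take $R$ and $f$ from Prp.\ \ref{denominator}, and then $\Sigma$ from Prp.\ \ref{finite}. The members of $\Sigma$ are integrally closed and contain $R$, so they contain $\oA$. Conversely, an element of $\cC\subset R_f$ that lies in all of them is integral over $R$, so it belongs to $\oA$. Thus $\oA=\cC\cap\bigcap_{\cV\in\Sigma}\cV$. Discard redundant members of $\Sigma$ one at a time. At least one remains because $\cC\ne\oA$, and we obtain a minimal decomposition \eqref{decomposition}.

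Prp.\ \ref{centers}, with $\cD=\oA$, applies to every minimal decomposition by DVRs. It shows that each of them consists of the localizations of $\oA$ at the nonzero primes $\fq_1,\ldots,\fq_r$ in $\Ass_{\oA}(\cB/\oA)$. This proves uniqueness.

Finally, take $s_i$ and $t_i$ from Prp.\ \ref{centers} (c). Set $\cA':=R[s_1,t_1,\ldots,s_r,t_r]$, which is module-finite over $\cA$, and $\fp_i:=\fq_i\cap\cA'$. Let $\fp$ be a prime of $\cA'$ with $t_i\in\fp\subset\fp_i$, and let $\fq$ be a prime of $\oA$ lying over $\fp$. Then $s_i\fq_i\subset t_i\oA\subset\fq$, while $s_i\notin\fq$ because $s_i\in\cA'\setminus\fp_i$. Hence $\fq_i\subset\fq$, and $\fp=\fp_i$. So $\fp_i$ is minimal over $t_i\cA'$ and has height one. The residue field of $\cV_i=\oA_{\fq_i}$ is algebraic over $\kappa(\fp_i)$ because $\oA$ is integral over $\cA'$. Its transcendence degree is therefore $0=\hgt(\fp_i)-1$, so $\cV_i$ is divisorial with respect to $\cA'$. \qed

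\begin{remark}
If one is willing to quote the Mori--Nagata theorem, the two lemmas can be skipped and Prp.\ \ref{finite} is immediate: let $\Sigma$ consist of the localizations of the normalization of $R$ at the height one primes containing $f$. That shortcut hands the main difficulty to the quoted theorem, as the following deduction shows.
\end{remark}

\vspace{.1cm}
\begin{center}
{\it Proof of Cor.\ \ref{MN}}
\end{center}
\vspace{.2cm}

Let $L$ be the integral closure of the Noetherian domain $R$ in the finite extension $K$ of $\Frac(R)$. After adjoining finitely many elements of $L$ to $R$, we may assume $K=\Frac(R)$. Set $Q:=\Ass_L(K/L)$. For a nonzero $f\in R$, the primes in $Q$ that contain $f$ form the set $Q_f:=\Ass_L(L_f/L)$. By Prp.\ \ref{finite}, $L$ is the intersection of $L_f$ with finitely many DVRs. Discard the redundant ones and apply Prp.\ \ref{centers} to $L\subset L_f$. We find that $Q_f$ is finite, that $L_\fq$ is a DVR for each $\fq\in Q_f$, and that $L=L_f\cap\bigcap_{\fq\in Q_f}L_\fq$. Since $K$ is the union of the rings $L_f$, we get $Q=\bigcup_fQ_f$ and $L=\bigcap_{\fq\in Q}L_\fq$. Every nonzero element of $L$ divides some nonzero $f\in R$, so it lies in only finitely many $\fq\in Q$. Thus $L$ is a Krull domain. \qed

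\end{document}
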